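\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\vphi}{\varphi}
\newcommand{\FMD}{\mathsf{FMD}}
\newcommand{\oneFMD}{\mathsf{1playerFMD}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Prod}{\mathcal{P}}
\newcommand{\minit}{m_{\mathrm{init}}}
\newcommand{\Zp}{\mathbb{Z}^+}

\begin{document}

\title{One-to-Two-Player Lifting via a Single Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozachinskiy (STACS 2022) proved the following lifting theorem for zero-sum
games on finite graphs. If the chromatic memory needed for optimal play in
one-player games is sublinear in the number of nodes along some subsequence,
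then finite memory suffices in two-player games, with an explicit bound. This
extends the lifting theorems of Gimbert and Zielonka and of Bouyer et al.

We give a short self-contained proof of this theorem, with the same bound. As in
earlier proofs, we use induction on the number of edges. However, we split a
node of Max and a node of Min in the same step. Both required strategies are
then taken from smaller games, and a single path shows, by a chain of four
inequalities, that they form an equilibrium. We need no intermediate equilibria
with extra memory, no exchange lemma for equilibria, and no separate treatment
of the positional case.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about games in which two players, Max and Min, push a token
forever along the edges of a finite directed graph, called an \emph{arena}. Each
node belongs to one of the players, who chooses the next edge when the token is
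there. Edges are colored, so a play produces an infinite sequence of colors. A
\emph{payoff function} evaluates this sequence. Max wants the result to be large
and Min wants it to be small. See~\cite{book} for background and applications.

A basic question about a payoff function is how much the players must remember
in order to play optimally. \emph{Positional} strategies look only at the
current node. More generally, one can fix a \emph{memory skeleton} $\M$, that
is, a finite automaton reading the colors of the play. An \emph{$\M$-strategy}
looks at the current node and at the current state of $\M$.

\subsection{One-to-two-player lifting}

The question is much easier in \emph{one-player} arenas, where only one of the
players ever has a choice. Lifting theorems say that this case already decides
the general one. The first of them is due to Gimbert and Zielonka~\cite{GZ05}:
if positional strategies suffice for both players in one-player arenas, then
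they suffice in all arenas. Bouyer et al.~\cite{BLORV22} proved the same for
$\M$-strategies, for every fixed skeleton $\M$. They also showed that lifting
fails if the skeleton may depend on the arena in an arbitrary way.

Kozachinskiy~\cite{Koz22} found how fast the skeleton may grow with the arena.
For $f\colon\Zp\to\Zp$, let $\FMD(f)$ consist of the payoff functions for which,
for every $n$, one skeleton with at most $f(n)$ states suffices in all arenas
with at most $n$ nodes. Define $\oneFMD(f)$ in the same way, using only
one-player arenas (formal definitions are in Section~\ref{sec:prel}). Write
$f\in\Omega(n)$ if there is $c>0$ with $f(n)\ge cn$ for all $n$.

\begin{thm}[\cite{Koz22}]
\label{thm:main}
Let $f\colon\Zp\to\Zp$ satisfy $f\notin\Omega(n)$, and put
\[
g(n)=f\left(\min\left\{k\in\Zp \;\middle|\; \frac{f(k)}{k+1}\le\frac{1}{2n}\right\}\right).
\]
Then $\oneFMD(f)\subseteq\FMD(g)$.
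\end{thm}

It is also shown in~\cite{Koz22} that some payoff function in $\oneFMD(2n+2)$
requires infinite memory in a two-player arena. So the assumption on $f$ cannot
be dropped.

\subsection{Our results}

We give a simpler proof of Theorem~\ref{thm:main}.

The only earlier proof that we know of, the one in~\cite{Koz22}, has two layers.
The first layer treats positional strategies. It splits the edges leaving a node
of Max into two parts and solves the two smaller games. It combines the two
optimal strategies of Min into a strategy with one bit of memory, and verifies
that this strategy forms an equilibrium with a positional strategy of Max. The
same is done with the players exchanged. The two equilibria are then merged by
an exchange lemma, which says that equilibria form a Cartesian product. The
second layer adds memory. It introduces equilibria relative to a set of starting
nodes, together with a class of arenas in which the skeleton is redundant. It
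transfers equilibria to and from this class and redoes the first layer there.

Our proof consists of one lemma and one induction. There are two reasons why
this is enough.
\begin{itemize}
\item \emph{Both players are handled in one step.} We split a node of Max and a
node of Min. The first split supplies a strategy of Max and the second supplies
a strategy of Min. To compare them, we exhibit one path which is at most as good
as every outcome of the former, and at least as good as every outcome of the
latter. The two intermediate equilibria, their best-response checks and the
exchange lemma all disappear.
\item \emph{Memory needs no second layer.} The induction runs over sets of edges
of one fixed product graph. The assumption on one-player arenas is invoked in
one place, and we inspect the strategy that it provides at one node only.
\end{itemize}

\subsection{Other related works and concluding remarks}

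Several ingredients of our proof are borrowed. Induction on edges, and gluing
two copies of an arena at a node, go back to Gimbert and
Zielonka~\cite{GZ05,GZ16}. They also underlie the results for fixed skeletons
in~\cite{BLORV22,BORV23}. The product of a skeleton with an arena is classical.
Theorem~\ref{thm:lifting} below, and the derivation of Theorem~\ref{thm:main}
from it, are Kozachinskiy's~\cite{Koz22}. The two counters that define our path
are the memory bits of the auxiliary strategies in his proof. Our contribution
is the observation that it is enough to run these counters against each other
once, and the shorter induction that results. Cutting one infinite word in two
different ways, once for each player, is a familiar device for
prefix-independent objectives; see Colcombet and Niwi\'nski~\cite{CN06} and,
more recently, Berthon and Le Roux~\cite{BL26}.

Lifting theorems are also known for stochastic games~\cite{GZ16,BORV23} and for
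infinite arenas~\cite{BRV23}. We do not consider these settings. Finally, our
argument uses only reflexivity and transitivity of the order on payoffs. So, as
in~\cite{GZ16}, it applies to preferences that are not total.

\bigskip

\textbf{Organization of the paper.} Section~\ref{sec:prel} contains the
definitions. Section~\ref{sec:overview} reduces Theorem~\ref{thm:main} to a
statement about one skeleton and explains the idea on an example.
Section~\ref{sec:proof} proves this statement. No external results are used.

\section{Preliminaries}
\label{sec:prel}

We work in the model of~\cite{Koz22}. Fix a finite set $C$ of colors.

\subsection{Arenas and strategies}

An \textbf{arena} is a finite directed graph in which every edge has a color
from $C$, every node belongs to either Max or Min, and every node has an
outgoing edge. Loops and parallel edges are allowed. An arena is
\textbf{one-player} if, for one of the players, all nodes of this player have
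out-degree $1$. This includes the case when one player owns all the nodes.

A \textbf{strategy} of a player assigns, to every finite path (possibly of
length $0$) that ends in a node of this player, an edge leaving that node. A
path is \textbf{consistent} with a strategy if it follows the strategy at all
nodes of the corresponding player. Given a node, a strategy of Max and a
strategy of Min, exactly one infinite path from this node is consistent with
both. It is called their \textbf{play}.

\subsection{Payoff functions and equilibria}

A \textbf{payoff function} is a map $\vphi$ from $C^\omega$ to a linearly
ordered set. For an infinite path $h$, we write $\vphi(h)$ for the value of
$\vphi$ on the sequence of colors of $h$.

A strategy $\sigma$ of Max and a strategy $\tau$ of Min form a \textbf{uniform
equilibrium} if
\begin{equation}
\label{eq:equilibrium}
\vphi(t)\le\vphi(s)
\end{equation}
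whenever $s$ and $t$ are infinite paths from the same node, $s$ is consistent
with $\sigma$, and $t$ is consistent with $\tau$. The usual definition asks that
$\vphi(t)\le\vphi(p)\le\vphi(s)$, where $p$ is the play of $\sigma$ and $\tau$
from this node. The two are equivalent, because $p$ is consistent with both
strategies.

\subsection{Finite-memory strategies and memory complexity}

A \textbf{memory skeleton} $\M=\langle M,\minit,\delta\rangle$ consists of a
finite set $M$ of states, an initial state $\minit\in M$ and a transition
function $\delta\colon M\times C\to M$. We put $|\M|=|M|$. The \textbf{memory
state} after a finite path is the state that $\M$ reaches from $\minit$ by
reading the colors of this path. An \textbf{$\M$-strategy} is a strategy whose
move depends only on the memory state $m$ and on the last node $v$ of the path.
We write this move as $\sigma(m,v)$. For pairs $(m,v)$ that never occur, we let
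it be an arbitrary edge leaving $v$.

We say that $\M$ \textbf{suffices} in an arena (for $\vphi$) if this arena has a
uniform equilibrium of two $\M$-strategies.

\begin{defi}
Let $f\colon\Zp\to\Zp$. A payoff function is in $\FMD(f)$ if for every $n\in\Zp$
some skeleton with at most $f(n)$ states suffices in all arenas with at most $n$
nodes. It is in $\oneFMD(f)$ if for every $n\in\Zp$ some skeleton with at most
$f(n)$ states suffices in all one-player arenas with at most $n$ nodes.
\end{defi}

\section{Overview of the Proof}
\label{sec:overview}

All the work goes into the following statement. Applied to every $n$, it also
gives the lifting theorems of~\cite{GZ05} and~\cite{BLORV22}.

\begin{thm}[\cite{Koz22}]
\label{thm:lifting}
Fix a payoff function $\vphi$, a skeleton $\M$ and $n\in\Zp$. If $\M$ suffices
in all one-player arenas with at most $2n|\M|-1$ nodes, then $\M$ suffices in
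all arenas with at most $n$ nodes.
\end{thm}

\begin{proof}[Derivation of Theorem~\ref{thm:main} from Theorem~\ref{thm:lifting}]
Let $\vphi\in\oneFMD(f)$ and $n\in\Zp$. Let $k$ be the least positive integer
with $2nf(k)\le k+1$. It exists because $f\notin\Omega(n)$. Some skeleton $\M$
with $|\M|\le f(k)=g(n)$ suffices in all one-player arenas with at most $k$
nodes. Since $2n|\M|-1\le k$, Theorem~\ref{thm:lifting} shows that $\M$ suffices
in all arenas with at most $n$ nodes.
\end{proof}

The idea behind our proof of Theorem~\ref{thm:lifting} is already visible with
two nodes, payoffs in $\{0,1\}$ and no memory. Let $w$ belong to Max and $u$ to
Min. Draw edges of colors $a$ and $c$ from $w$ to $u$, and edges of colors $b$
and $d$ from $u$ to $w$. Why can the positional strategies not behave as in the
game of matching pennies, with
\[
\vphi\big((ab)^\omega\big)=\vphi\big((cd)^\omega\big)=0,\qquad
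\vphi\big((ad)^\omega\big)=\vphi\big((cb)^\omega\big)=1\,?
\]
Consider the words $(abcd)^\omega$ and $(cdab)^\omega$. Both can be read in the
graph made of the cycles $ab$ and $cd$, glued at $w$. If Max, playing alone
there, has an optimal positional strategy, then both words have payoff $0$. They
can also be read in the graph made of the cycles $bc$ and $da$, glued at $u$. If
Min, playing alone there, has a positional strategy that is optimal from all
nodes, then at least one of the two words has payoff $1$. This is a
contradiction.

In general, the cycles are replaced by strategies given by the induction
hypothesis. Lemma~\ref{lem:switch} says that switching between two graphs at one
node does not help a player who plays alone. It then remains to find one path
that can be viewed in two ways: as switching at $w$, and as switching at $u$.

\section{Proof of Theorem \ref{thm:lifting}}
\label{sec:proof}

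Fix $\vphi$, $n$ and $\M=\langle M,\minit,\delta\rangle$ satisfying the
assumption of the theorem, and an arena $\A$ with at most $n$ nodes. In this
section paths are infinite unless stated otherwise.

\subsection{Plan of the proof}

Let $\Prod$ be the product of $\M$ and $\A$. Its nodes are the pairs $(m,v)$,
where $m\in M$ and $v$ is a node of $\A$. Such a pair belongs to the owner of
$v$. For every $m\in M$ and every edge $e$ of $\A$, going from $v$ to $v'$ and
having color $c$, there is an edge $(m,e)$ of color $c$ from $(m,v)$ to
$(\delta(m,c),v')$. We call $m$ the \emph{label} of $(m,v)$, and we call the
nodes with label $\minit$ \emph{initial}. Labels are updated by $\delta$ along
the edges, so:
\begin{equation}
\label{eq:label}
\text{on a path from an initial node, the memory state is the current label.}
\end{equation}

A \emph{subgraph} is a set of edges of $\Prod$ containing at least one edge out
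of every node. A \emph{Max-selection} of a subgraph $F$ is obtained from $F$ by
keeping exactly one edge out of every node of Max, and all edges out of the
nodes of Min. \emph{Min-selections} are defined symmetrically. A \emph{solution}
of $F$ is a pair $(S,T)$ of a Max-selection and a Min-selection of $F$ such that
$\vphi(t)\le\vphi(s)$ for all paths $s$ in $S$ and $t$ in $T$ that start in the
same initial node.

\begin{prop}
\label{prop:solution}
Every subgraph has a solution.
\end{prop}

\begin{proof}[Derivation of Theorem~\ref{thm:lifting} from Proposition~\ref{prop:solution}]
Let $(S,T)$ be a solution of the set of all edges of $\Prod$. For a node $v$ of
Max, put $\sigma(m,v)=e$, where $(m,e)$ is the edge of $S$ leaving $(m,v)$.
Define $\tau$ from $T$ in the same way. These are $\M$-strategies in $\A$. Take
a path of $\A$ from a node $v$ and pair each of its edges with the memory state
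before that edge. This gives a path of $\Prod$ from $(\minit,v)$ with the same
colors. It lies in $S$ if the original path is consistent with $\sigma$, and in
$T$ if the original path is consistent with $\tau$. Hence $\sigma$ and $\tau$
satisfy~\eqref{eq:equilibrium}.
\end{proof}

\subsection{Switching at one node}

Let $G_1,G_2$ be subgraphs and let $w$ be a node of $\Prod$. We denote by
$G_1*_wG_2$ the set of paths that start in $G_1$ and may switch between $G_1$
and $G_2$ whenever they are at $w$. Formally, a path $e_1e_2\ldots$ is in
$G_1*_wG_2$ if there are $i_0,i_1,\ldots\in\{1,2\}$ with $i_0=1$ such that for
every $k\ge1$
\[
e_k\in G_{i_k},\qquad\text{and}\qquad i_k=i_{k-1}\ \text{ unless $e_k$ leaves $w$}.
\]

\begin{lem}
\label{lem:switch}
After possibly exchanging $G_1$ and $G_2$, the following holds. For every path
$h\in G_1*_wG_2$ from an initial node, there is a path $h'$ in $G_1$ from the
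same node with $\vphi(h)\le\vphi(h')$.

The same statement, with its own choice of whether to exchange, is true with
$\ge$ in place of $\le$.
\end{lem}

\begin{proof}
Take disjoint copies of $G_1$ and $G_2$, each with all the nodes of $\Prod$.
Identify the two copies of $w$ and give all nodes to Max. The result is a
one-player arena $\B$ with at most $2n|\M|-1$ nodes. By assumption, Max has an
$\M$-strategy $\sigma$ in $\B$ whose play from any node has the largest payoff
among all paths from that node. Let $m$ be the label of $w$. After possibly
exchanging $G_1$ and $G_2$, the edge $\sigma(m,w)$ is in the copy of $G_1$.

Let $h\in G_1*_wG_2$ start in an initial node $q$. Taking its $k$th edge from
the copy of $G_{i_k}$, we get a path in $\B$ from the first copy of $q$. So the
play $h'$ of $\sigma$ from this node satisfies $\vphi(h)\le\vphi(h')$. Now,
\eqref{eq:label} holds in $\B$ as well, so the memory state is $m$ every time
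$h'$ is at $w$. Hence $h'$ always leaves $w$ by the edge $\sigma(m,w)$, and thus
stays in the copy of $G_1$.

For the second statement, give all nodes of $\B$ to Min instead.
\end{proof}

\subsection{Proof of Proposition \ref{prop:solution}}

We use induction on the number of edges of a subgraph $F$. If $F$ has only one
edge out of every node, then $(F,F)$ is a solution. Otherwise, since the players
have symmetric roles, we may assume that some node $w$ of Max has at least two
outgoing edges in $F$.

\medskip

\emph{Splitting a node of Max.} Partition the edges of $F$ leaving $w$ into two
non-empty parts. Let $F_1$ and $F_2$ be obtained from $F$ by keeping only the
first and only the second part, respectively. By induction, they have solutions
$(S_1,T_1)$ and $(S_2,T_2)$. Choose the numbering so that the first statement of
Lemma~\ref{lem:switch} holds for $T_1*_wT_2$. Note that $S_1$ is also a
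Max-selection of $F$.

Suppose first that $F$ has only one edge out of every node of Min. Then
$T_1=F_1$ and $T_2=F_2$, so every path in $F$ belongs to $T_1*_wT_2$. By the
lemma, a path in $F$ from an initial node has payoff at most that of some path
in $T_1$ from this node, and hence at most that of every path in $S_1$ from this
node. So $(S_1,F)$ is a solution of $F$.

\medskip

\emph{Splitting a node of Min.} Otherwise, some node $u$ of Min has at least two
outgoing edges in $F$. Split $F$ at $u$ in the same way into $F'_1$ and $F'_2$,
with solutions $(S'_1,T'_1)$ and $(S'_2,T'_2)$. Choose the numbering so that the
second statement of Lemma~\ref{lem:switch} holds for $S'_1*_uS'_2$. Note that
$T'_1$ is also a Min-selection of $F$. We show that $(S_1,T'_1)$ is a solution
of $F$.

\medskip

\emph{The path.} Fix an initial node $q$. We build a path $h$ from $q$ using two
counters $i$ and $j$, both initially equal to $1$.
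\begin{itemize}
\item At a node of Max, take the unique outgoing edge in $S'_j$. If this node is
$w$, reset $i$ so that the edge is in $F_i$.
\item At a node of Min, take the unique outgoing edge in $T_i$. If this node is
$u$, reset $j$ so that the edge is in $F'_j$.
\end{itemize}
With the updated counters, every edge taken lies in both $T_i$ and $S'_j$.
Indeed, at a node of Max it is in $S'_j$ by choice. It is in $F_i$ thanks to the
reset if the node is $w$, and because $F_i$ agrees with $F$ there if not. So it
is in $T_i$, which keeps all edges of $F_i$ out of the nodes of Max. The
argument at a node of Min is symmetric. Since $i$ changes only at $w$ and $j$
changes only at $u$, we get
\[
h\in T_1*_wT_2\qquad\text{and}\qquad h\in S'_1*_uS'_2 .
\]

By Lemma~\ref{lem:switch}, there are paths $t$ in $T_1$ and $s'$ in $S'_1$, both
from $q$, with $\vphi(s')\le\vphi(h)\le\vphi(t)$. Since $(S'_1,T'_1)$ and
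$(S_1,T_1)$ are solutions, all paths $t'$ in $T'_1$ and $s$ in $S_1$ from $q$
satisfy
\[
\vphi(t')\le\vphi(s')\le\vphi(h)\le\vphi(t)\le\vphi(s).
\]
Thus $(S_1,T'_1)$ is a solution of $F$. \qed

\end{document}
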